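\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The energy cost of a quantum tick sustained by delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delay lines give classical self-sustained oscillators (SSOs) very low phase noise. Liu, Munro and Twamley proposed a linear quantum SSO with amplified delayed feedback, whose mean field oscillates forever while its energy grows. They asked whether a nonlinear version could oscillate without dephasing. We prove that at bounded energy it cannot. For every time-independent nonlinearity, every delay and every gain above unity, the mean field converges to a constant and the emitted signal becomes stationary. For phase-covariant nonlinearities we derive a lower bound on the phase variance, without linearisation and with an optimal constant. In this class a phase can be kept forever with photon number $O(m(t))$, for regular increasing $m$, exactly when $\int^\infty dt/m(t)$ converges. The original linear oscillator fails this condition and does lose its phase. Finally, we prove that with two-photon absorption the oscillation decays exponentially.
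\end{abstract}

\section{Introduction}

A clock is useful for as long as it remembers its phase. One of the best ways to lengthen this time in a self-sustained oscillator (SSO) is to store the signal in a long delay line, as the optoelectronic oscillator does \cite{Maleki}. It is natural to ask whether a delay line can remove the phase diffusion of a quantum SSO altogether.

Liu, Munro and Twamley \cite{LMT} studied this question for a cavity whose output is amplified, delayed and fed back. With an empty cavity they found a mean field that oscillates without decay, at the price of growing energy. With two-photon absorption their simulations showed bounded energy and a decaying mean field. They left open whether some nonlinear delayed SSO can oscillate without dephasing.

Much is known about oscillators with small fluctuations. The Schawlow--Townes and Leeson formulae \cite{ST,Leeson}, the quadratic narrowing of a laser line with feedback delay \cite{Agrawal}, and the quantum limit for feedback oscillators of Loughlin and Sudhir \cite{LS} all come from linearising about a large amplitude. Wiseman derived a linewidth limit for Markovian lasers from an uncertainty relation \cite{Wiseman}, and Baker et al.\ bounded the coherence of any laser whose beam is close to ideal \cite{Baker}. More recently, a clock with coherent feedback has been built from superconducting cavities \cite{Zeppetzauer}. Cuenca-Lar\`as et al.\ have simulated a laser with delayed feedback beyond linearisation, and found faster than quadratic narrowing just above threshold \cite{Cuenca}. None of these results covers an arbitrary nonlinearity together with a delay. Nor do the finite-dimensional theorems against broadcasting timing information \cite{LM,MS}, because a delay line has infinitely many modes and can hold unlimited information in a single photon.

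In this work we answer the question of \cite{LMT}. The main observation is that amplifier noise turns the delay line into a memory of finite capacity. Such a memory cannot hold a continuously advancing phase forever.

The paper is organised as follows. In section~\ref{sec:lin} we rewrite the amplified loop as a passive loop with intracavity gain and solve the linear oscillator. In section~\ref{sec:non} we first exclude persistent oscillation at bounded energy for an arbitrary nonlinearity (Theorem~\ref{th:nogo}). We then derive a sharp limit on phase diffusion for phase-covariant nonlinearities (Theorem~\ref{th:st}) and find the energy growth needed to escape it. Last, we treat two-photon absorption (Theorem~\ref{th:tpa}). Two calculations are given in the appendices.

\section{Linear quantum self-oscillators with amplified delayed feedback}
\label{sec:lin}

\subsection{Langevin equation and an equivalent passive loop}

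We use the ring cavity of \cite{LMT}. Its mode $\hat a$ couples at rates $\kappa_1,\kappa_2>0$ to input fields $\nu_1,\nu_2$, with outputs $\tilde\nu_j=\nu_j+\sqrt{\kappa_j}\,\hat a$. The loop has delay $\tau>0$, phase $\phi$ and gain $G>1$:
\begin{equation}
\nu_2(t)=e^{i\phi}\left[\sqrt G\,\tilde\nu_1(t-\tau)+\sqrt{G-1}\,\nu_{\rm amp}^\dagger(t-\tau)\right].
\end{equation}
The fields $\nu_1$ and $\nu_{\rm amp}$ are in vacuum, and the line is empty at $t=0$. We take these input--output relations as the definition of the model. Throughout, $\hat n=\hat a^\dagger\hat a$, $n(t)=\av{\hat n(t)}$, $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and
\begin{equation}
\kappa=\frac{\kappa_1+\kappa_2}{2},\qquad K=\sqrt{G\kappa_1\kappa_2},\qquad g=(G-1)\kappa_2 .
\end{equation}

Put $v(t)=e^{i\phi}\tilde\nu_1(t-\tau)$ and $w(t)=e^{-i\phi}\nu_{\rm amp}(t-\tau)$. Then $\nu_2=\sqrt G\,v+\sqrt{G-1}\,w^\dagger$, so we may regard the amplifier as sitting at the end of the line. The coupling at the second mirror splits as
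\begin{equation}
i\sqrt{\kappa_2}\,(\nu_2^\dagger\hat a-\hat a^\dagger\nu_2)
=i\sqrt{G\kappa_2}\,(v^\dagger\hat a-\hat a^\dagger v)+i\sqrt g\,(w\hat a-\hat a^\dagger w^\dagger).
\label{eq:split}
\end{equation}
The first term is a passive mirror of rate $G\kappa_2$. The second is an independent vacuum channel that produces the gain $g\mathcal D[\hat a^\dagger]$. Its output $\tilde w=w-\sqrt g\,\hat a^\dagger$ never returns to the cavity. In this picture the number $\hat N_L$ of photons in the line has the finite mean
\begin{equation}
\av{\hat N_L(t)}=\kappa_1\int_{\max(0,t-\tau)}^t n(s)\,ds .
\label{eq:NL}
\end{equation}
For the empty cavity the Langevin equation is
\begin{equation}
\dot{\hat a}(t)=-\kappa\hat a(t)-e^{i\phi}K\hat a(t-\tau)-\sqrt{\kappa_1}\,\nu_1(t)-e^{i\phi}\sqrt{G\kappa_2}\,\nu_1(t-\tau)-\sqrt g\,w^\dagger(t),
\label{eq:langevin}
\end{equation}
with $\hat a(t-\tau)$ absent for $t<\tau$. A cavity detuning can be removed by a rotating frame, which only shifts $\phi$.

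\subsection{Exact behaviour of $\av{\hat a}$ and $\av{\hat a^\dagger\hat a}$}

A non-decaying mean field need not imply a well-defined phase. Write $\hat a e^{-i\arg\av{\hat a}}=\hat X+i\hat P$ with $\hat X,\hat P$ Hermitian. We define the phase variance $V$ and the contrast $\mathcal C$ by
\begin{equation}
V=\frac{\av{\hat P^2}}{|\av{\hat a}|^2},\qquad
\mathcal C=\frac{|\av{\hat a}|^2}{n+1/2}\le\frac1{1+V},
\label{eq:VC}
\end{equation}
with $V=\infty$ if $\av{\hat a}=0$. The inequality follows from $\av{\hat X^2}+\av{\hat P^2}=n+\frac12$ and $\av{\hat X^2}\ge|\av{\hat a}|^2$.

Let $x(t)$ solve $\dot x=-\kappa x-e^{i\phi}Kx(t-\tau)$, with $x(0)=1$ and $x(t<0)=0$. The solution of (\ref{eq:langevin}) is $x(t)\hat a(0)$ plus the convolution of $x$ with the noise. Of the noise terms, only $w^\dagger$ contributes to normally ordered moments. A coherent state $|\alpha\rangle$ therefore evolves into a displaced thermal state with
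\begin{equation}
\av{\hat a}=\alpha x(t),\qquad n-|\av{\hat a}|^2=g\int_0^t|x|^2ds,\qquad
\av{\hat P^2}=\frac14+\frac g2\int_0^t|x|^2ds .
\label{eq:exact}
\end{equation}

The oscillator of \cite{LMT} has $\phi=0$, $K>\kappa$ and $\tau=\arccos(-\kappa/K)/\Omega$, where $\Omega=\sqrt{K^2-\kappa^2}$. The characteristic function $\lambda+\kappa+Ke^{-\lambda\tau}$ then has simple zeros at $\pm i\Omega$, and all its other zeros have negative real part \cite{Smith}. Taking residues gives $x(t)=2\,\mathrm{Re}[e^{i\Omega t}/(1+\kappa\tau+i\Omega\tau)]$ up to exponentially small terms. Hence
\begin{equation}
n(t)=\frac{2g\,t}{(1+\kappa\tau)^2+\Omega^2\tau^2}+O(1),\qquad \mathcal C(t)=O(1/t).
\label{eq:growth}
\end{equation}
The mean field oscillates forever, as found in \cite{LMT}. However, it is the centre of a thermal cloud that grows without limit, so the phase distribution becomes uniform.

\section{Nonlinear quantum self-oscillators}
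\label{sec:non}

We now add to the cavity an arbitrary internal dynamics
\begin{equation}
\mathcal L_0\rho=-i[H,\rho]+\sum_k\mathcal D[L_k]\rho .
\end{equation}
The operators $H$ and $L_k$ act on the mode and on an auxiliary system of finite dimension $d$, such as a set of atoms or a controller. They may describe saturable gain, multiphoton absorption, Kerr terms, or coherent and parametric pumps in their rotating frame. Excess amplifier noise can also be included in $\mathcal L_0$.

We assume that the model is well posed, meaning that its quantum stochastic Schr\"odinger equation \cite{HP,GZ} has a unique, strongly continuous, unitary solution. The mode, the auxiliary system and the line together form a Markovian system, as in \cite{PZ}. Its state $\varrho(t)$ is continuous in trace norm. If $\mathcal L_0$ is time independent, then $\varrho(t)=\mathcal T_t\varrho(0)$ for a semigroup of channels $\mathcal T_t$.

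\subsection{Arbitrary nonlinearity: no perfect tick at bounded energy}

Let $Y(t)$ be the integrated current of a fixed homodyne or heterodyne measurement of fields that leave the device, for example the tick $\tilde\nu_2$. Define the shift $(\theta_tY)(u)=Y(t+u)-Y(t)$, $u\ge0$. Let $\PP_t$ be the law of $\theta_tY$, which is the whole record from time $t$ onwards. We use the total variation distance $\|\PP-\PP'\|=\sup_A|\PP(A)-\PP'(A)|$.

\begin{theorem}
\label{th:nogo}
Let $\mathcal L_0$ be time independent and suppose that $\bar n=\sup_tn(t)<\infty$. Then:
\begin{enumerate}
\item[(a)] $\av{\hat a(t)}$ converges as $t\to\infty$;
\item[(b)] $\PP_t$ converges in total variation to a shift-invariant law;
\item[(c)] for each $\omega\ne0$, the probability that $T^{-1}\int_0^Te^{i\omega t}dY(t)$ converges to a non-zero limit is zero.
\end{enumerate}
\end{theorem}

Part (c) excludes a perfect oscillation even if its phase differs from run to run. The proof rests on the following bound on the quantum relative entropy $D$, derived in appendix~\ref{app:amp}.

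\begin{lemma}
\label{lem:mem}
There is a state $\varrho_*$ such that every state $\varrho$ of the mode, auxiliary system and line satisfies
\begin{equation}
D(\mathcal T_\tau\varrho\,\|\,\varrho_*)\le 2\ln d+2(\av{\hat n}_\varrho+1)\ln2+\av{\hat N_L}_\varrho\,G\ln\frac G{G-1}.
\label{eq:mem}
\end{equation}
\end{lemma}

By (\ref{eq:NL}), for $\varrho=\varrho(t)$ the right side is at most
\begin{equation}
I_0=2\ln d+2(\bar n+1)\ln2+\kappa_1\tau\bar n\,G\ln\frac G{G-1}.
\end{equation}
We show that $I_0$ limits what the record can remember forever. The link between weak dependence, tail events and periodicity comes from the theory of classical stationary processes \cite{Berbee,Debowski}. Our record is not stationary, so we give the argument in full.

\begin{proof}[Proof of Theorem~\ref{th:nogo}]
Let $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$ be the $\sigma$-fields generated by the increments of $Y$ before and after $t$. Let $\mathcal F_{\rm tail}=\bigcap_t\mathcal F_{\ge t}$, and write $\PP=\PP_0$.

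\emph{Step 1: the tail has finite entropy.}
Let $Z$ and $J$ be random variables with finitely many values, measurable with respect to $\mathcal F_{\rm tail}$ and $\mathcal F_{\le t}$ respectively. Let $q_j=\PP(J=j)$, and let $\varrho_j$ be the state at time $t$ conditioned on $J=j$, so that $\sum_jq_j\varrho_j=\varrho(t)$.

The variable $Z$ is determined by the record after $t+\tau$. Its conditional law therefore results from a measurement on $\mathcal T_\tau\varrho_j$ that does not depend on $j$. Mutual information is at most the mean relative entropy to any fixed reference law. Data processing thus gives
\begin{equation}
I(J:Z)\le\sum_jq_jD(\mathcal T_\tau\varrho_j\|\varrho_*)\le I_0,
\end{equation}
where we used that the right side of (\ref{eq:mem}) is affine in $\varrho$.

The $\mathcal F_{\le t}$ generate the whole $\sigma$-field. For large $t$ we can therefore choose $J$, with the same range as $Z$, so that $\PP(J\ne Z)$ is arbitrarily small. Hence the entropy of $Z$ is at most $I_0$. A non-atomic part of $\mathcal F_{\rm tail}$ would admit finite partitions of arbitrarily large entropy, so there is none. Consequently
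\begin{equation}
\PP|_{\mathcal F_{\rm tail}}=\sum_ip_i\delta_i ,
\label{eq:atoms}
\end{equation}
where the sum is countable, $p_i>0$, and the $\delta_i$ are distinct probability measures on $\mathcal F_{\rm tail}$ taking only the values 0 and 1.

\emph{Step 2: time shifts fix each atom.}
The map $A\mapsto\theta_s^{-1}A$ is a bijection of $\mathcal F_{\ge t}$ onto $\mathcal F_{\ge t+s}$ for every $t$, and hence of $\mathcal F_{\rm tail}$ onto itself. So $\theta_s$ acts injectively on measures on $\mathcal F_{\rm tail}$ and maps 0--1 measures to 0--1 measures. On $\mathcal F_{\rm tail}$ we have $\PP_s=\sum_ip_i\theta_s\delta_i$.

Define the weight of a 0--1 measure $\delta$ in a measure $\mathbb M$ as $\inf\{\mathbb M(A):\delta(A)=1\}$. Its weight in (\ref{eq:atoms}) is $p_j$ if $\delta=\delta_j$, and zero if $\delta$ is none of the $\delta_j$. Its weights in two measures differ by at most their total variation distance.

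Fix $i$. Since $\|\PP_s-\PP\|\le\frac12\|\varrho(s)-\varrho(0)\|_1$, there is $s_0>0$ such that $\|\PP_s-\PP\|<p_i/2$ for $0\le s\le s_0$. The weight of $\theta_s\delta_i$ in $\PP_s$ is $p_i$, so its weight in $\PP$ exceeds $p_i/2$. Thus $\theta_s\delta_i$ is one of the finitely many $\delta_j$ with $p_j>p_i/2$. Call their number $k$.

For $0<u\le s_0/k$, two of the $k+1$ measures $\delta_i,\theta_u\delta_i,\dots,\theta_{ku}\delta_i$ must coincide. Injectivity gives $\theta_{lu}\delta_i=\delta_i$ for some $1\le l\le k$, and so $\theta_{k!u}\delta_i=\delta_i$. Every $s>0$ is an integer multiple of $k!u$ for some such $u$. Hence $\theta_s\delta_i=\delta_i$ for all $s$.

This proves (c). Indeed, let $Z_\omega$ be the limit in (c), set to zero where it does not exist. It is tail measurable, so it is almost surely constant under each $\delta_i$. Since $Z_\omega\circ\theta_s=e^{-i\omega s}Z_\omega$ and $\delta_i$ is invariant, that constant is zero.

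\emph{Step 3: the record converges.}
By step 2, $\PP_s$ and $\PP$ agree on $\mathcal F_{\rm tail}$. Apply the reverse martingale theorem to their densities with respect to $(\PP+\PP_s)/2$. It gives, for each $s$,
\begin{equation}
\|\PP_{t+s}-\PP_t\|=\sup_{A\in\mathcal F_{\ge t}}|\PP_s(A)-\PP(A)|\longrightarrow0\qquad(t\to\infty).
\label{eq:zero}
\end{equation}
Let $\Pi_k$ be finite-rank projectors increasing to the identity. For $t\ge\tau$ we have $D(\varrho(t)\|\varrho_*)\le I_0$. Data processing for the measurement $\{\Pi_k,1-\Pi_k\}$ gives
\begin{equation}
\Tr[(1-\Pi_k)\varrho(t)]\le\frac{I_0+\ln2}{-\ln\Tr[(1-\Pi_k)\varrho_*]} .
\end{equation}
The right side is independent of $t$ and vanishes as $k\to\infty$. So $\{\varrho(t)\}_{t\ge\tau}$ is relatively compact in trace norm, and $\PP_{t_j}\to\PP_\infty$ in total variation along some sequence $t_j\to\infty$. By (\ref{eq:zero}), $\PP_\infty$ is shift invariant. Then $\|\PP_t-\PP_\infty\|$ is non-increasing in $t$, so it tends to zero. This proves (b).

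\emph{Step 4: the mean field converges.}
Take $Y$ to be the heterodyne record of $\tilde w=w-\sqrt g\,\hat a^\dagger$. The increment $Y(t+\epsilon)-Y(t)$ has mean $-\sqrt g\int_t^{t+\epsilon}\av{\hat a^\dagger}ds$ and second moment at most $\epsilon+g\epsilon^2(\bar n+1)$. Convergence in law with bounded second moments implies convergence of the mean. Thus $\epsilon^{-1}\int_t^{t+\epsilon}\av{\hat a}ds$ converges for each $\epsilon>0$.

To remove the average it suffices that $\av{\hat a(t)}$ be uniformly continuous. Channels contract the trace norm, so $\|\varrho(t+u)-\varrho(t)\|_1\le\|\varrho(u)-\varrho(0)\|_1$. Expectations of bounded operators are therefore uniformly continuous. By the Cauchy--Schwarz and Markov inequalities, $\av{\hat a}$ differs by at most $\bar n/\sqrt M$ from the expectation of the bounded operator $\hat a\,1_{\hat n\le M}$. This proves (a).
\end{proof}

The energy bound cannot be dropped, as the oscillator of \cite{LMT} shows. Neither can the condition $G>1$. For $G=1$, $\kappa_1=\kappa_2$, $\phi=\pi$ and $H=\omega\hat n$ with $\omega\tau=2\pi$, light is trapped in the loop and $\av{\hat a}$ rotates forever. This is the familiar dark state of an emitter in front of a mirror \cite{Tufarelli}, and it emits no tick.

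\subsection{Phase-covariant nonlinearity: a sharp limit on phase diffusion}

Theorem~\ref{th:nogo} gives no rate. We obtain one when the internal dynamics is \emph{phase covariant}, by which we mean $[\hat n,H]=0$ and $[\hat n,L_k]=q_kL_k$ for integers $q_k$. This covers Kerr terms, saturable gain and multiphoton absorption of any strength. Here $H$ and $L_k$ may depend on time. We assume that $\av{\hat n^2}$ is bounded on finite time intervals, although its size does not enter. Define the time
\begin{equation}
\Theta=\kappa_1\tau^2+\frac{(1+\kappa_1\tau)^2}{g}.
\label{eq:Theta}
\end{equation}

\begin{theorem}
\label{th:st}
For any phase-covariant internal dynamics, any initial cavity state and any positive non-increasing function $f$ on $[0,T]$,
\begin{equation}
V(T)\ge\frac{\big(\int_0^Tf\,dt\big)^2}{4\Theta\int_0^Tf^2\,(n+1)\,dt}.
\label{eq:general}
\end{equation}
In particular, with $\bar n_T=T^{-1}\int_0^Tn\,dt$,
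\begin{equation}
V(T)\ge\frac{g\,T}{4(\bar n_T+1)\left[(1+\kappa_1\tau)^2+g\kappa_1\tau^2\right]} .
\label{eq:st}
\end{equation}
For every $\kappa_1$ and $\tau$ there are values of $\kappa_2$, $G$ and $\phi$ for which the ratio of the two sides of (\ref{eq:st}) can be made arbitrarily close to one.
\end{theorem}

The proof spreads a phase rotation over time, much as the Mermin--Wagner argument spreads one over space \cite{MW}. It then subtracts an observable of the environment to reduce the variance of the generator, an idea from noisy quantum metrology \cite{Escher}.

\begin{proof}
Let $\hat N=\hat n+\hat N_L$. By (\ref{eq:split}), the evolution of $\varrho$ commutes with the rotations $e^{i\vartheta\hat N}$. A rotation applied at time $t\le T$ therefore only multiplies $\av{\hat a(T)}$ by a phase factor. Differentiating in $\vartheta$ gives
\begin{equation}
\av{[\hat N(t),\hat a(T)]}=-\av{\hat a(T)} .
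\label{eq:ward}
\end{equation}
Let $\Lambda_1(t)$ and $\Lambda_g(t)$ count the quanta emitted up to time $t$ into $\tilde\nu_1$ and $\tilde w$. Since $\tilde w$ never returns, $[\Lambda_g(t),\hat a(T)]=0$ for $t\le T$. Define
\begin{equation}
F(t)=\int_t^{\min(t+\tau,T)}f\,ds,\qquad y=\frac{f+\kappa_1F}{g},\qquad
\hat Q=\int_0^Tf\hat N\,dt-\int_0^Ty\,d\Lambda_g .
\end{equation}
Equation (\ref{eq:ward}) gives $|\av{[\hat Q,\hat P(T)]}|=|\av{\hat a(T)}|\int_0^Tf\,dt$. The uncertainty relation then yields
\begin{equation}
V(T)\ge\frac{\big(\int_0^Tf\,dt\big)^2}{4\,\mathrm{Var}\,\hat Q}.
\label{eq:rob}
\end{equation}

We can compute $\mathrm{Var}\,\hat Q$ exactly. Let $|\Psi\rangle$ be the purified initial state, including the vacuum inputs. The line holds the photons emitted during the last delay period, so $\int f\hat N_L\,dt=\int F\,d\Lambda_1$ on $|\Psi\rangle$. With $dB_1=\nu_1dt$ and $dB_g=w\,dt$, the input--output relation for photon counts \cite{GZ} reads
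\begin{align}
d\Lambda_1|\Psi\rangle&=\big[\kappa_1\hat n\,dt+\sqrt{\kappa_1}\,dB_1^\dagger\,\hat a\big]|\Psi\rangle,\\
d\Lambda_g|\Psi\rangle&=\big[g(\hat n+1)\,dt-\sqrt g\,dB_g^\dagger\,\hat a^\dagger\big]|\Psi\rangle .
\end{align}
The coefficient of $\hat n\,dt$ in $\hat Q|\Psi\rangle$ is $f+\kappa_1F-gy=0$. What remains is
\begin{equation}
\Big(\hat Q+g\int_0^Ty\,dt\Big)|\Psi\rangle=\int_0^T\big[\sqrt{\kappa_1}\,F\,dB_1^\dagger\,\hat a+\sqrt g\,y\,dB_g^\dagger\,\hat a^\dagger\big]|\Psi\rangle .
\end{equation}
Even with feedback, $\hat a(t)$ depends only on inputs before $t$. The right side is therefore an It\^o integral against two independent vacuum fields. It is orthogonal to $|\Psi\rangle$, and the It\^o isometry gives
\begin{equation}
\mathrm{Var}\,\hat Q=\int_0^T\big[\kappa_1F^2n+gy^2(n+1)\big]dt .
\end{equation}
Since $f$ is non-increasing, $F\le\tau f$, so $\mathrm{Var}\,\hat Q\le\Theta\int_0^Tf^2(n+1)\,dt$. With (\ref{eq:rob}) this proves (\ref{eq:general}), and $f=1$ gives (\ref{eq:st}).

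For the last claim, take the empty cavity with
\begin{equation}
\phi=\pi,\qquad\kappa_2=3\kappa_1+\frac2\tau,\qquad G=\frac{\kappa^2}{\kappa_1\kappa_2}>1 .
\label{eq:opt}
\end{equation}
Then $K=\kappa$, $1+\kappa\tau=2(1+\kappa_1\tau)$ and $g=(1+\kappa_1\tau)^2/(\kappa_1\tau^2)$, so that $2g\Theta=(1+\kappa\tau)^2$. The characteristic equation $\lambda+\kappa=\kappa e^{-\lambda\tau}$ has a simple root at zero. Comparing moduli shows that it has no other root with $\mathrm{Re}\,\lambda\ge0$. Hence $x(t)\to1/(1+\kappa\tau)$. Insert (\ref{eq:exact}), and let first $|\alpha|$ and then $T$ tend to infinity. The ratio of the two sides of (\ref{eq:st}) tends to $2g\Theta/(1+\kappa\tau)^2=1$.
\end{proof}

At fixed rates and photon number, the bound (\ref{eq:st}) scales as $\tau^{-2}$ for long delays. This is the narrowing found by linearisation \cite{Agrawal,LS}. Theorem~\ref{th:st} shows that in this architecture no phase-covariant nonlinearity improves on it, however few photons are present.

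\subsection{The energy growth needed to keep a phase}

Equations (\ref{eq:VC}) and (\ref{eq:st}) give $|\av{\hat a(T)}|^2\le4\Theta\,[n(T)+\frac12](\bar n_T+1)/T$. The mean field of a phase-covariant oscillator thus decays whenever $n(t)=o(\sqrt t)$. For the contrast we can locate the threshold exactly.

\begin{corollary}
\label{cor:cost}
Let $m(t)\ge1$ be non-decreasing and continuously differentiable, with $\dot m/m$ bounded. A phase-covariant oscillator with $n(t)=O(m(t))$ and $\mathcal C(t)\not\to0$ exists if and only if $\int_0^\infty dt/m(t)<\infty$. In that case $\mathcal C$ can be kept arbitrarily close to one at all times.
\end{corollary}

\begin{proof}
Suppose $n+1\le c_0m$. Choosing $f=1/m$ in (\ref{eq:general}) gives $V(T)\ge(4\Theta c_0)^{-1}\int_0^Tdt/m$. If the integral diverges, then $\mathcal C\to0$ by (\ref{eq:VC}).

Suppose instead that it converges. Take the parameters (\ref{eq:opt}), set $m(t)=m(0)$ for $t<0$, and add the linear gain $r(t)\mathcal D[\hat a^\dagger]$ with
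\begin{equation}
r=\frac{\dot m}m+2(\kappa-c),\qquad c(t)=\kappa\sqrt{\frac{m(t-\tau)}{m(t)}}\le\kappa .
\end{equation}
The rate $r$ is non-negative and bounded. The response of the field at time $t$ to a unit kick at time $s$ obeys $\dot x=(r/2-\kappa)x+\kappa x(t-\tau)$. Writing it as $x=u(t)\sqrt{m(t)/m(s)}$, we obtain
\begin{equation}
\dot u(t)=c(t)\,[u(t-\tau)-u(t)],\qquad u(s)=1,\qquad u(t<s)=0 .
\end{equation}
On $[s,s+\tau]$ the function $u$ lies in $[e^{-\kappa\tau},1]$. Afterwards it always moves towards one of its earlier values, so it stays in that interval. As in (\ref{eq:exact}), a coherent initial state gives
\begin{equation}
e^{-2\kappa\tau}\le\frac{|\av{\hat a(t)}|^2\,m(0)}{|\alpha|^2\,m(t)}\le1,\qquad
n(t)-|\av{\hat a(t)}|^2\le m(t)\int_0^\infty\frac{g+r(s)}{m(s)}\,ds .
\end{equation}
Thus $n=O(m)$, and $\mathcal C\ge1-O(|\alpha|^{-2})$ uniformly in time.
\end{proof}

The linear growth (\ref{eq:growth}) is therefore insufficient for any phase-covariant nonlinearity, and so is $t\ln t$, whereas $t\ln^2t$ suffices. Adding $H=\omega\hat n$ with $\omega\tau=2\pi$ makes the constructed field rotate at frequency $\omega$. The construction uses a prescribed gain schedule, so it is not autonomous, but the schedule carries no information about the phase.

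\subsection{Including two-photon absorption}

We finally return to the nonlinear oscillator of \cite{LMT}, for which $\mathcal L_0=\gamma\mathcal D[\hat a^2]$. We also allow any Hamiltonian that is a function of $\hat n$.

\begin{theorem}
\label{th:tpa}
Let the initial cavity state be coherent. For every $\gamma>0$, $G>1$, $\tau$ and $\phi$, the photon number is bounded, and $|\av{\hat a(t)}|\le Ae^{-\Gamma t}$ for some constants $A$ and $\Gamma>0$. As $\gamma\to0$ with the other parameters fixed, one may take
\begin{equation}
\Gamma=\frac{\gamma\,[1+O(\gamma)]}{4\left[(1+\kappa_1\tau)^2+g\kappa_1\tau^2\right]} .
\label{eq:Gamma}
\end{equation}
\end{theorem}

The proof is in appendix~\ref{app:tpa}. It establishes for all parameters and all times the behaviour seen numerically in \cite{LMT}. Equation (\ref{eq:Gamma}) is a lower bound on the decay rate, and we do not claim that it is the exact rate.

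\section{Conclusions}

We have shown that a cavity with amplified delayed feedback cannot tick forever at bounded energy, whatever time-independent nonlinearity it contains. For phase-covariant nonlinearities, the delay can reduce phase diffusion only to the limit (\ref{eq:st}), which a suitably tuned linear oscillator approaches. Keeping the phase forever then requires energy growth slightly faster than linear, and such growth is also enough. Our results assume a phase-insensitive amplifier and unsqueezed inputs, so they do not cover the squeezing schemes of \cite{LS}. It remains open how fast the tick must fade when a pump breaks phase covariance.

\appendix

\section{Quantum amplification limits the memory of the loop}
\label{app:amp}

Here we prove Lemma~\ref{lem:mem}. We use data processing, lower semicontinuity of $D$ in trace norm, and the Araki--Lieb inequality \cite{OP}. We also use the following theorem of Giovannetti, Holevo and Garc\'ia-Patr\'on \cite{GHG}. Let $\mathcal A$ be the one-mode quantum-limited amplifier. Among all $M$-mode states with finite mean photon number, the vacuum minimises the output entropy of $\mathcal A^{\otimes M}$.

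We may assume that the right side of (\ref{eq:mem}) is finite. Denote the cavity mode and auxiliary system together by $C$, and the line by $L$. Set
\begin{equation}
\sigma=2^{-\hat n-1}\otimes\frac{1}{d},\qquad
\varrho_*=\mathcal T_\tau(\sigma\otimes|0\rangle\langle0|),\qquad
\beta=\ln\frac G{G-1}.
\end{equation}
Choose a real orthonormal basis of temporal modes for the line, and suppose first that only $M$ of them are occupied.

During the next delay period the whole content of the line reaches the second mirror and is discarded. The evolution involves $v$ and $w$ only through $\nu_2$. The idler modes $\sqrt G\,w_j+\sqrt{G-1}\,v_j^\dagger$, $j\le M$, commute with $\nu_2$ and $\nu_2^\dagger$, so they can be traced out at the start. On these states, therefore,
\begin{equation}
\mathcal T_\tau=\mathcal W_M\circ(\mathrm{id}_C\otimes\mathcal A^{\otimes M}).
\label{eq:factor}
\end{equation}
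Here $\mathcal W_M$ is a channel that contains the cavity dynamics, the refilling of the line and the amplified vacuum of all other modes.

Let $\varrho'=(\mathrm{id}_C\otimes\mathcal A^{\otimes M})\varrho$. The amplified vacuum of the $M$ modes is the thermal state $\rho_{\rm th}=G^{-M}e^{-\beta\hat N_L}$, with mean photon number $M(G-1)$. The state $\varrho'_L$ has mean photon number $G\av{\hat N_L}_\varrho+M(G-1)$. With $S$ the von Neumann entropy, it follows that
\begin{equation}
-\Tr\varrho'_L\ln\rho_{\rm th}=S(\rho_{\rm th})+\beta G\av{\hat N_L}_\varrho .
\end{equation}
Put $h=-\Tr\varrho_C\ln\sigma=\ln d+(\av{\hat n}_\varrho+1)\ln2$, which is at least $S(\varrho_C)$. The Araki--Lieb inequality and the theorem of \cite{GHG} give
\begin{equation}
S(\varrho')\ge S(\varrho'_L)-S(\varrho_C)\ge S(\rho_{\rm th})-h .
\end{equation}
The terms that grow with $M$ now cancel:
\begin{equation}
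D(\varrho'\|\sigma\otimes\rho_{\rm th})=-S(\varrho')+h+S(\rho_{\rm th})+\beta G\av{\hat N_L}_\varrho\le2h+\beta G\av{\hat N_L}_\varrho .
\end{equation}
Applying $\mathcal W_M$ to both arguments and using (\ref{eq:factor}) proves (\ref{eq:mem}) for these states.

For general $\varrho$, replace all modes beyond the $M$th by vacuum. This leaves $\av{\hat n}$ unchanged and does not increase $\av{\hat N_L}$. The resulting states converge to $\varrho$ in trace norm, because the probability that any replaced mode is occupied tends to zero. Lower semicontinuity completes the proof.

\section{Calculation details for two-photon absorption}
\label{app:tpa}

Here we prove Theorem~\ref{th:tpa}.

\emph{Bounded energy.} From (\ref{eq:split}),
\begin{equation}
\dot n=g-2\kappa n-2\gamma\av{\hat n(\hat n-1)}-2\sqrt{G\kappa_2}\,\mathrm{Re}\av{\hat a^\dagger v}.
\end{equation}
We have $\av{\hat n^2}\ge n^2$ and $\av{v^\dagger v}=\kappa_1n(t-\tau)$, with $n=0$ at negative times. Hence
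\begin{equation}
\dot n\le g-2\kappa n-2\gamma n(n-1)+2K\sqrt{n(t)\,n(t-\tau)} .
\end{equation}
Let $n_*$ be the positive root of $g+2(K-\kappa+\gamma)n-2\gamma n^2$. The right side is negative whenever $n(t)>n_*$ and $n(t)\ge n(t-\tau)$. So $n$ cannot rise to a new maximum above $n_*$, and $n(t)\le\max\{n(0),n_*\}$.

\emph{An imaginary rotation.} For the decay we rotate the phase by an imaginary angle, following the idea of McBryan and Spencer \cite{McS}. Put $y=(1+\kappa_1\tau)/g$, so that $\Theta=\kappa_1\tau^2+gy^2$.

For real $z$, let $|\Psi_z(t)\rangle$ start from $|\Psi\rangle$ and evolve like the state of the system and all fields, with two changes. We add $z\hat N/2$ to the generator, and we multiply the amplitude for each emission into $\tilde w$ by $e^{-zy/2}$. Let $R$ be the partial trace of $|\Psi_z\rangle\langle\Psi_{z'}|$ over everything except the cavity and the line. If $\mathcal L$ is the generator of $\mathcal T_t$, then
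\begin{equation}
\dot R=\mathcal LR+\frac z2\hat NR+\frac{z'}2R\hat N+g\big(e^{-(z+z')y/2}-1\big)\hat a^\dagger R\hat a .
\end{equation}
For $z'=-z$ the added terms reduce to $\frac z2[\hat N,R]$. This map commutes with $\mathcal L$, and $\Tr(\hat a[\hat N,R])=\Tr(\hat aR)$. Therefore $\langle\Psi_{-z}|\hat a|\Psi_z\rangle=e^{zT/2}\av{\hat a(T)}$ at time $T$. Writing $R_z\ge0$ for the solution with $z'=z$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\av{\hat a(T)}|^2\le e^{-zT}\,\Tr[\hat nR_z(T)]\,\Tr R_{-z}(T).
\label{eq:cs}
\end{equation}

\emph{Growth of the two traces.} Fix $s>0$. Let $W(t)$ be the positive operator that assigns a factor $e^s$ to each photon in the cavity and a factor $e^{s+z\ell}$ to each photon in the line. Here $\ell$ is the smaller of $T-t$ and the time left before that photon reaches the second mirror. Thus $W(T)=e^{s\hat N}$. A newly emitted photon has $\ell=\ell_0=\min(\tau,T-t)$.

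The derivative of $\Tr(WR_z)$ is a sum of contributions $\Tr(\,\cdot\,WR_z)$ with the following factors:
\begin{itemize}
\item the added generator gives $z(\hat n+\hat N_L)$;
\item propagation along the line gives $-z\hat N_L$, since each $\ell$ decreases at unit rate;
\item emission at the first mirror gives $\kappa_1\hat n\,(e^{z\ell_0}-1)$;
\item the gain gives $g(\hat n+1)(e^{s-zy}-1)$;
\item two-photon absorption gives $-\eta\,\hat n(\hat n-1)$, where $\eta=\gamma(1-e^{-2s})$.
\end{itemize}
The Hamiltonian commutes with $W$. So does the passive coupling at the second mirror, because it exchanges photons of equal weight $e^s$. Discarding the outgoing photons replaces $e^s$ by 1, which can only decrease $\Tr(WR_z)$.

The terms in $\hat N_L$ cancel. For $t\le T-\tau$ the remaining factors sum to $c_z+b_z\hat n-\eta\,\hat n(\hat n-1)$, where
\begin{equation}
c_z=g(e^{s-zy}-1),\qquad b_z=z+\kappa_1(e^{z\tau}-1)+c_z .
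\end{equation}
This quadratic commutes with $W$, and maximising it gives
\begin{equation}
\frac d{dt}\Tr(WR_z)\le\mu_z\Tr(WR_z),\qquad\mu_z=c_z+\frac{(b_z+\eta)^2}{4\eta}.
\end{equation}
During the last delay period the growth rate is likewise bounded by a constant independent of $T$. These steps may be carried out with the cavity truncated at a large photon number. Truncation only removes the gain term at the top level, where absorption dominates, so the bounds are uniform in the cutoff.

Initially $\Tr(WR_z)=\av{e^{s\hat n}}$, which is finite. At time $T$ we have $1\le W$ and $\hat n\le W/s$. Equation (\ref{eq:cs}) therefore gives $|\av{\hat a(T)}|\le Ae^{-\Gamma T}$ with
\begin{equation}
\Gamma=\tfrac12(z-\mu_z-\mu_{-z}).
\end{equation}

\emph{Choice of parameters.} Take $s=\Theta z^2/(2g)$. By the choice of $y$, the terms of first order in $z$ cancel in $b_{\pm z}$, and
\begin{equation}
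b_{\pm z}=\Theta z^2+O(z^3),\qquad c_z+c_{-z}=O(z^2),\qquad\eta=\frac{\gamma\Theta z^2}{g}\,[1+O(z^2)] .
\end{equation}
The implied constants do not depend on $\gamma$. Hence
\begin{equation}
\Gamma=\frac z2-\frac{\Theta(g+\gamma)^2}{4g\gamma}\,z^2\,[1+O(z)]+O(z^2),
\end{equation}
which is positive for small $z>0$. As $\gamma\to0$, the choice $z=\gamma/(g\Theta)$ gives $\Gamma=\gamma[1+O(\gamma)]/(4g\Theta)$, which is (\ref{eq:Gamma}).

\end{document}
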